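\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\dk}{dk}
\DeclareMathOperator{\nn}{nn}

\title{Double Competition Numbers, Niche Numbers and Clique Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double competition graph of an acyclic directed graph joins two vertices when they have both a common out-neighbor and a common in-neighbor. The niche graph joins them when they have at least one of the two. The double competition number and the niche number of a graph count the isolated vertices it needs in order to become such a graph. We solve the extremal problem for both parameters. First, we show that the largest double competition number of an $n$-vertex graph is $\Theta(n^{4/3}(\log n)^{-1/3})$, while almost all graphs have double competition number $\Theta(n^{4/3}(\log n)^{-2/3})$. This closes the gap between the two bounds in F\"uredi's 1998 paper and shows that neither is tight. Second, we show that finite niche numbers are unbounded. In fact, the largest finite niche number of an $n$-vertex graph is $(1/2+o(1))n$.
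\end{abstract}

\section{Introduction}

In the \emph{double competition graph} of a directed graph, also called its competition-common enemy graph, two distinct vertices are adjacent if they have a common out-neighbor and a common in-neighbor. Scott~\cite{Scott} introduced this variant of Cohen's competition graphs~\cite{Cohen} to describe species that share both prey and predators. The \emph{double competition number} $\dk(G)$ is the least $k$ such that $G$ together with $k$ new isolated vertices is the double competition graph of an acyclic directed graph.

F\"uredi~\cite{Furedi} proved that $2n^{4/3}$ new vertices suffice for every $n$-vertex graph. He also recorded that almost all graphs need $\Omega(n^{4/3}(\log n)^{-4/3})$. This leaves the following problem.

\begin{problem}\label{prob:dk}
Determine the order of magnitude of the double competition number, both in the worst case and for almost all graphs.
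\end{problem}

Cable, Jones, Lundgren and Seager~\cite{CJLS} defined the \emph{niche graph} by asking for a common out-neighbor \emph{or} a common in-neighbor. The \emph{niche number} $\nn(G)$ is defined like $\dk(G)$, with niche graphs in place of double competition graphs. For some graphs no number of isolated vertices suffices, and then $\nn(G)=\infty$. The known finite values, however, are all very small.

\begin{problem}\label{prob:niche}
Are there graphs with arbitrarily large finite niche number?
\end{problem}

To our knowledge, both problems have been open since the 1990s.

\paragraph{Our results.}
The first two theorems solve Problem~\ref{prob:dk}. They are proved in Sections~\ref{sec:random} and~\ref{sec:max}, using tools from Section~\ref{sec:tools}.

\begin{theorem}\label{thm:random}
With high probability, $\dk(G(n,1/2))=\Theta\big(n^{4/3}(\log n)^{-2/3}\big)$.
\end{theorem}

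\begin{theorem}\label{thm:max}
The maximum of $\dk(G)$ over all $n$-vertex graphs is $\Theta\big(n^{4/3}(\log n)^{-1/3}\big)$.
\end{theorem}

In particular, random graphs are not extremal. There are two ways to improve on $n^{4/3}$. An abundance of cliques of size $k$ saves a factor of order $k^{2/3}$, and large sets of edge density $p$ save a factor of order $(\log(1/p))^{2/3}$. The worst case occurs when $k$ and $\log(1/p)$ both have order $\sqrt{\log n}$.

In Section~\ref{sec:niche} we solve Problem~\ref{prob:niche} in an asymptotically sharp form.

\begin{theorem}\label{thm:niche}
The largest finite niche number of an $n$-vertex graph is at most $n/2+1$ and at least $(1/2-o(1))n$.
\end{theorem}

\paragraph{Related work.}
F\"uredi allows directed cycles. Our constructions are acyclic and our lower bounds do not use acyclicity, so Theorems~\ref{thm:random} and~\ref{thm:max} hold under either convention. Later work on double competition graphs has treated restricted directed graphs, such as two-dimensional posets~\cite{WuLu} and directed graphs of bounded degree~\cite{CCK}. Fishburn and Gehrlein found graphs with niche number three~\cite{FG} and then four~\cite{GF}. We know of no earlier example with a larger finite value.

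Our proofs use several established methods: the container algorithm of Kleitman and Winston~\cite{KW}, Shearer's lemma~\cite{CGFS}, dependent random choice~\cite{FS}, and Lupanov's decomposition into complete bipartite graphs~\cite{Lupanov}. The trade-off between cliques and sparse sets is in the spirit of Erd\H{o}s and Szemer\'edi~\cite{ES}. The upper bound in Theorem~\ref{thm:random} rests on a theorem of Frieze and Reed~\cite{FR}.

\paragraph{Notation.}
All graphs are finite and simple. We write $\log$ for the binary logarithm, and $n$ is assumed to be large in asymptotic arguments. The random graph $G(m,p)$ has $m$ vertices and edge probability $p$. A \emph{clique} is any set of pairwise adjacent vertices, possibly empty. By $\theta(G)$ we denote the least number of cliques of $G$ that cover all its edges. This parameter does not increase when passing to an induced subgraph $G[Y]$. For graphs on the same vertex set, $G\cap H$ and $H-G$ are formed by taking the intersection and the difference of the edge sets. Neighborhoods, out-neighborhoods and in-neighborhoods are written $N(v)$, $N^+(v)$ and $N^-(v)$.

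\section{Double competition numbers and clique covers}\label{sec:tools}

We call $G$ \emph{$N$-representable} if $G=G_1\cap G_2$ with $\theta(G_1),\theta(G_2)\le N$. The usual translation between directed graphs and clique covers takes the following form.

\begin{lemma}\label{lem:translate}
If $G$ is $N$-representable, then $\dk(G)\le 2N$. Every $n$-vertex graph $G$ is $(n+\dk(G))$-representable.
\end{lemma}

\begin{proof}
For each covering clique of $G_1$, add a sink with that clique as its in-neighborhood. For each covering clique of $G_2$, add a source with that clique as its out-neighborhood. The resulting directed graph is acyclic. Its double competition graph is $G$ together with the new vertices, which are isolated.

Conversely, given a directed graph for $G$, let $G_1$ and $G_2$ join the vertices of $G$ that have a common out-neighbor and a common in-neighbor, respectively. The in-neighborhoods, restricted to $V(G)$, form a clique cover of $G_1$. The out-neighborhoods do the same for $G_2$.
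\end{proof}

A graph with few cliques and a small clique cover has a short description. We cannot simply name the covering cliques by their positions in the list of all cliques, since that list depends on the graph. The next lemma avoids this circularity.

\begin{lemma}\label{lem:count}
Let $r$ and $N$ be positive integers. On a given set of $m$ vertices there are at most $2^{m^2/(2r)+raN}$ graphs $H$ that have at most $2^a$ cliques and satisfy $\theta(H)\le N$.
\end{lemma}

\begin{proof}
Fix a partition of the vertices into $r$ classes of size at most $\lceil m/r\rceil$. First specify $H$ on the at most $m^2/(2r)$ pairs that lie inside a class. This determines the list of cliques in each class, and each list has at most $2^a$ entries. Now specify each of $N$ covering cliques by its $r$ intersections with the classes.
\end{proof}

To bound the number of cliques we use the algorithm of Kleitman and Winston~\cite{KW}.

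\begin{lemma}\label{lem:kw}
Let $F$ be a graph on at most $n$ vertices and let $s\ge1$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] Whenever $|Y|>s$, the graph $F[Y]$ has maximum degree at least $\alpha|Y|$. Set $t:=\alpha^{-1}\ln n+1$.
\item[(b)] Whenever $|Y|>s$, the graph $F[Y]$ has maximum degree at least $|Y|^2/M$. Set $t:=M/s+1$.
\end{enumerate}
Then there is a map $f$ such that every independent set $K$ of $F$ has a subset $T$ with $|T|\le t$, $|f(T)|\le s$ and $K\subseteq T\cup f(T)$.
\end{lemma}

\begin{proof}
Fix an order of the vertices, and start with $Y=V(F)$ and $T=\emptyset$. While $|Y|>s$, remove from $Y$ the first vertex $v$ of maximum degree in $F[Y]$. If $v\in K$, also add $v$ to $T$ and remove its neighbors from $Y$. Throughout, $K\subseteq T\cup Y$. Running the procedure with the final set $T$ in place of $K$ produces the same steps, so the final set $Y$ is a function $f(T)$.

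Just before the last addition to $T$ we have $|Y|>s\ge1$. In case~(a), each earlier addition multiplies $|Y|$ by at most $e^{-\alpha}$. In case~(b), it increases $1/|Y|$ by at least $1/M$. In both cases $|T|\le t$.
\end{proof}

If $G=G_1\cap G_2$, then every clique of $G_1$ is an independent set of $G_2-G$. The next lemma therefore shows that, for random $G$, a small cover of $G_2$ restricts the cliques of $G_1$.

\begin{lemma}\label{lem:containers}
There is an absolute constant $C$ with the following property. Let $m\le n$ and $0<p\le1/2$, let $y\ge n^{0.6}$ be an integer, and let
\[
s\ge\frac{Cy\log n}{p},\qquad t:=\frac{Cy^2\log n}{ps}+1.
\]
With probability tending to $1$ as $n\to\infty$, the following holds for $R=G(m,p)$. For every graph $H\supseteq R$ on $V(R)$ with $\theta(H)\le y^2$, there are at most $(n+1)^t$ sets, each of size at most $s+t$, such that every independent set of $H-R$ lies in one of them.
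\end{lemma}

\begin{proof}
By Chernoff's inequality and a union bound, we can choose $C\ge20$ so that, with high probability, every set $K$ with $|K|\ge C\log n$ spans at least $|K|^2/5$ non-edges of $R$. Set $M:=Cy^2(\log n)/p$. It suffices to verify condition~(b) of Lemma~\ref{lem:kw} for all the graphs $H-R$.

Suppose that $R$ has the property just stated, but that the condition fails for some $H$ and $Y$. Put $d:=|Y|^2/M$, and note that $d\ge C\log n$. The graph $F:=(H-R)[Y]$ has maximum degree less than $d$. A clique $K$ of $H[Y]$ satisfies either $|K|<C\log n$ or $|K|^2/5\le d|K|/2$. Hence $|K|\le3d$.

It follows that $R[Y]=H[Y]-F$ is determined by $y^2$ sets of size at most $3d$ and by at most $n$ neighborhoods of size at most $d$. Thus $R[Y]$ belongs to a list, depending only on $Y$, of at most
\[
(n+1)^{3dy^2+dn}\le2^{5dy^2\log n}=2^{5p|Y|^2/C}\le2^{p|Y|^2/4}
\]
graphs. Each graph on $Y$ occurs with probability at most $(1-p)^{\binom{|Y|}{2}}\le2^{-p|Y|^2/2}$. So $R[Y]$ is in its list with probability at most $2^{-p|Y|^2/4}\le2^{-y^2}$. Summing over all $Y$ gives at most $2^{n-y^2}=o(1)$.
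\end{proof}

Both of our upper bounds come from the following construction. With parts of size about $n^{2/3}$ and groups of size one it gives F\"uredi's order of magnitude $O(n^{4/3})$, and we claim no novelty for that case.

\begin{lemma}\label{lem:construct}
Let $y$ be a positive integer. Let $V(G)$ be partitioned into at most $y$ \emph{parts} $Y$, each with $\theta(G[Y])\le y^2$, and let each part be partitioned into at most $y$ \emph{groups}. Obtain $G^*$ from $G$ by joining all pairs that lie in the same part but in different groups. If $N$ cliques of $G^*$ cover all edges of $G$, then $\dk(G)\le2\max\{N,5y^2\}$.
\end{lemma}

\begin{proof}
Let $G_1$ consist of the pairs covered by the $N$ cliques. Obtain $G_2$ from $G$ by joining all pairs that lie in different parts or in the same group. Then $G=G_1\cap G_2$, so by Lemma~\ref{lem:translate} it suffices to show that $\theta(G_2)\le5y^2$.

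Choose a prime $q$ with $y\le q\le2y$. Allowing empty sets, denote the groups by $V_{i,a}$ with $i,a\in\mathbb Z_q$, where $i$ specifies the part. The $q^2$ sets $\bigcup_iV_{i,a+ic}$ with $a,c\in\mathbb Z_q$ are cliques of $G_2$. They cover all pairs in different parts and all pairs in the same group. The remaining edges of $G_2$ are edges of $G$ inside parts. They are covered by $y^2$ further cliques, the $j$th being the union of the $j$th covering cliques of all the parts.
\end{proof}

Given $y$, we call a set $Y$ \emph{compact} if $\theta(G[Y])\le y^2$ and $Y$ can be partitioned into at most $y$ cliques of $G$. In a compact part we always use these cliques as the groups. The part is then a clique of $G^*$. Hence all edges of $G$ that meet it are covered by $n=|V(G)|$ cliques of $G^*$, namely the sets $\{v\}\cup(N(v)\cap Y)$.

\section{Double competition numbers and random graphs}\label{sec:random}

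\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $G=G(n,1/2)$. For the lower bound, set $y:=\lfloor c(n^2/\log n)^{1/3}\rfloor$ with a small constant $c>0$. Apply Lemma~\ref{lem:containers} with $s=2Cy\log n$, so that $t=y+1$.

Suppose that its conclusion holds and that $G=G_1\cap G_2$ with $\theta(G_1),\theta(G_2)\le y^2$. Then each $G_i$ has at most $(n+1)^t2^{s+t}\le2^a$ cliques, where $a:=(2C+3)y\log n$. If $c$ is small enough, then $10ay^2\le n^2/20$. By Lemma~\ref{lem:count} with $r=10$, each $G_i$ belongs to a fixed list of at most $2^{n^2/10}$ graphs. So $G$ belongs to a fixed list of at most $2^{n^2/5}$ graphs, which has probability $o(1)$. Thus, with high probability, $G$ is not $y^2$-representable, and $\dk(G)>y^2-n$ by Lemma~\ref{lem:translate}.

For the upper bound we use two known results. With high probability, $\theta(G(s,1/2))=O(s^2/\log^2s)$ by Frieze and Reed~\cite{FR}, and the vertices of $G(s,1/2)$ can be partitioned into $O(s/\log s)$ cliques by Grimmett and McDiarmid~\cite{GM}. Changing the edges at one vertex changes the first parameter by at most $s$ and the second by at most $1$. By Azuma's inequality, after increasing the implied constants, both bounds fail with probability at most $\exp(-\Omega(s/\log^4s))$.

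Now set $y:=\lceil(n^2/\log n)^{1/3}\rceil$ and fix a partition of the vertices into parts of size $(c'+o(1))y\log n$. If the constant $c'>0$ is small enough, then with high probability all parts are compact. There are $O(n/(y\log n))$ parts, which is fewer than $y$. So Lemma~\ref{lem:construct} applies with $N=O(n^2/(y\log n))=O(y^2)$.
\end{proof}

\section{The maximum double competition number}\label{sec:max}

We begin with the upper bound. For the next two lemmas, set
\[
k:=\big\lfloor\tfrac1{10}\sqrt{\log n}\big\rfloor,\qquad b:=4^k,
\]
and let $y$ be the least multiple of $2k$ that is at least $(n^2/k)^{1/3}$. Note that $b=n^{o(1)}$, while $2^k$ grows faster than every power of $\log n$. We call a vertex set \emph{sparse} if it has exactly $yb$ vertices and spans at most $y^2$ edges.

\begin{lemma}\label{lem:dichotomy}
Every graph on $w$ vertices, where $n/k\le w\le n$, contains a sparse set or a compact set of size $u:=yk/2$.
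\end{lemma}

\begin{proof}
Suppose there is no sparse set. By averaging, every set $Y$ with $|Y|\ge yb$ induces a graph of average degree at least $|Y|/b^2$. Apply Lemma~\ref{lem:kw}(a) with $s=yb$. The resulting sets $T$ have size at most $r:=\lfloor b^2\ln n\rfloor+1$.

Consider sequences of $2r$ distinct, pairwise non-adjacent vertices. To specify one, choose the positions of the elements of $T$, then these elements, and then the other entries from $f(T)$. This shows that there are at most $2^{2r}w^r(yb)^r$ such sequences. Each lies in a random set of size $u$ with probability at most $(u/w)^{2r}$. Hence some set $U$ of size $u$ contains at most
\begin{equation}\label{eq:sequences}
\big(2u\sqrt{yb/w}\big)^{2r}<\big(un^{-0.15}/2\big)^{2r}
\end{equation}
of them, where we used $yb/w\le n^{-1/3+o(1)}$. We show that $U$ is compact.

Every $X\subseteq U$ with $|X|\ge un^{-0.15}$ contains a vertex with at least $|X|/(8r)$ neighbors in $X$. Otherwise we could build a sequence as above with at least $3|X|/4-2r\ge|X|/2$ choices at every step, contradicting~\eqref{eq:sequences}. Moreover, $(8r)^k\le2^{5k^2}\le n^{0.05}$. By repeatedly passing to the neighborhood of such a vertex, we find a clique of size $k$ in every subset of $U$ of size at least
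\[
z:=un^{-0.1}.
\]
Removing such cliques greedily and using singletons for the rest, we partition $U$ into at most $u/k+z\le y$ cliques.

We also cover the edges inside $U$ greedily. Suppose that the graph $L$ of uncovered edges has at least $u^2/k^2$ edges. Call a $k$-set \emph{bad} if it has fewer than $z$ common neighbors in $L$. Choose $10k$ vertices of $U$ independently and uniformly, and let $A$ be their common neighborhood in $L$. By convexity,
\[
\mathbb E|A|\ge u(2/k^2)^{10k}=un^{-o(1)}\ge z+1.
\]
The expected number of bad subsets of $A$ is at most $u^k(z/u)^{10k}\le1$. After deleting a vertex from each bad subset, some outcome leaves at least $z$ vertices and no bad subset. These vertices contain a clique $K$ of size $k$, and the common neighborhood of $K$ in $L$ contains a clique $K'$ of size $k$. Here cliques are taken in the original graph. The clique $K\cup K'$ covers at least $k^2$ edges of $L$.

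After at most $u^2/(2k^2)$ such steps, fewer than $u^2/k^2$ edges remain, and we cover them individually. In total we use at most $3u^2/(2k^2)\le y^2$ cliques.
\end{proof}

\begin{lemma}\label{lem:upper}
Every $n$-vertex graph $G$ satisfies $\dk(G)=O\big(n^{4/3}(\log n)^{-1/3}\big)$.
\end{lemma}

\begin{proof}
Repeatedly remove a set given by Lemma~\ref{lem:dichotomy} until fewer than $n/k$ vertices remain. Split the remainder into as few sets of size at most $y$ as possible. These sets are trivially compact. We obtain $O(n/(yk))$ compact parts and at most $n/(yb)$ sparse parts, so there are at most $y$ parts in total. Every part $Y$ satisfies $\theta(G[Y])\le y^2$.

It remains to choose the groups in the sparse parts. Split each sparse part into \emph{blocks} of size $k$. For a block $B$, a sparse part $Y$ and a set $P\subseteq B$, define
\[
L(B,Y,P):=\{v\in Y\setminus B: N(v)\cap B=P\}.
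\]
Independently for each block, assign its vertices to the $y$ groups of its part by a uniformly random injection.

Let $L=L(B,Y,P)$. The number of vertices of $L$ in a given group of $Y$ is a sum of independent indicator variables, one for each block, and has mean $|L|/y$. By Chernoff's inequality, it exceeds $6|L|/y+5\log n$ with probability at most $n^{-5}$. There are at most $n^4$ choices of $B$, $Y$, $P$ and the group. We may therefore fix an assignment in which this bound is never exceeded.

Each $L=L(B,Y,P)$ now splits into at most $6|L|/y+5\log n$ sets $T$ that meet every group at most once. Each $P\cup T$ is a clique of the graph $G^*$ from Lemma~\ref{lem:construct}. For fixed $B$ and $Y$, these cliques cover all edges of $G$ between $B$ and $Y\setminus B$. The sets $L(B,Y,P)$ with $P\subseteq B$ are disjoint, so the number of these cliques is at most
\[
6b+5\cdot2^k\log n\le7b.
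\]
The blocks themselves are also cliques of $G^*$. Hence all edges with both ends in sparse parts are covered by at most
\[
\frac nk\cdot\frac n{yb}\cdot7b+\frac nk=O\Big(\frac{n^2}{yk}\Big)
\]
cliques. The edges that meet a compact part need another $O(n^2/(yk))$ cliques. Since $n^2/(yk)\le y^2$, Lemma~\ref{lem:construct} gives $\dk(G)=O(y^2)=O(n^{4/3}k^{-2/3})$.
\end{proof}

For the lower bound, set
\[
\lambda:=\big\lceil\sqrt{\log n}\big\rceil,\qquad p:=2^{-\lambda},\qquad m:=\lfloor n/6\rfloor.
\]

\begin{lemma}\label{lem:fewcliques}
With high probability, every set of at most $4^\lambda$ vertices of $G(m,p)$ contains at most $2^{50\lambda}$ cliques.
\end{lemma}

\begin{proof}
For large $n$ we have $2\sqrt p\le2^{-\lambda/4}$. Let $h_j:=\lceil(\sqrt p\,j+8\lambda)j\rceil$. The probability that some $j$ vertices span at least $h_j$ edges is at most
\[
n^j\Big(\frac{epj^2}{2h_j}\Big)^{h_j}\le2^{\lambda^2j}(2\sqrt p)^{8\lambda j}\le2^{-\lambda^2j}.
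\]
Thus, with high probability, for every $j\ge1$ every $j$-vertex subgraph has a vertex of degree at most $2^{-\lambda/4}j+16\lambda$.

For $x\ge1$, let $\kappa(x)$ be the largest number of cliques in a set of at most $x$ vertices. Repeatedly removing a vertex of minimum degree gives
\[
\kappa(x)\le2x\,\kappa\big(2^{-\lambda/4}x+16\lambda\big).
\]
Starting from $x=4^\lambda$, eight applications reduce the argument to at most $1+32\lambda$. Therefore $\kappa(4^\lambda)\le(2\cdot4^\lambda)^8\,2^{1+32\lambda}\le2^{50\lambda}$.
\end{proof}

We use Shearer's lemma~\cite{CGFS} in the following form. Let $\mathcal F$ be a family of subsets of $Y$, and suppose that every element of $Y$ lies in at least $y$ of the sets $Q_1,\ldots,Q_j\subseteq Y$. Then
\begin{equation}\label{eq:shearer}
|\mathcal F|^y\le\prod_{i=1}^j\big|\{K\cap Q_i:K\in\mathcal F\}\big|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
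The upper bound is Lemma~\ref{lem:upper}. For the lower bound, set $y:=\lfloor c(n^2/\lambda)^{1/3}\rfloor$ with a small constant $c>0$. Fix a graph $R$ on $m$ vertices that satisfies the conclusions of Lemma~\ref{lem:fewcliques} and of Lemma~\ref{lem:containers} with $s=y4^\lambda/2$. Here
\[
t=2Cy2^{-\lambda}\log n+1\le\frac y{2\log n},
\]
so Lemma~\ref{lem:containers} provides at most $2^y$ sets, each of size at most $y4^\lambda$.

Let $G_0$ consist of two disjoint copies of $R$, on vertex sets $X$ and $X'$, together with an arbitrary set of edges between them. There are $2^{m^2}$ choices for $G_0$. Let $G$ consist of three copies of $G_0$, with all edges between different copies. Suppose that $G=G_1\cap G_2$ with $\theta(G_1),\theta(G_2)\le y^2$. We show that this leaves fewer than $2^{m^2}$ possibilities for $G_0$.

Call a copy of $G_0$ \emph{balanced} for $G_i$ if some list of at most $y^2$ cliques of $G_i$, with repetitions allowed, contains each vertex of the copy exactly $y$ times. Since cliques may be shrunk, at least $y$ times is enough. Consider a cover of $G_i$ by at most $y^2$ cliques. If every vertex lies in at least $y$ of them, then all three copies are balanced. Otherwise some vertex $v$ lies in fewer than $y$ of them. These cliques contain every vertex of the two copies that avoid $v$. Repeating each of them $y$ times shows that those two copies are balanced.

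Hence some copy is balanced for both $G_1$ and $G_2$. Let $H_1$ and $H_2$ be the restrictions of these graphs to that copy, so that $G_0=H_1\cap H_2$.

Every clique of $H_1[X]$ is independent in $H_2[X]-R$. It therefore lies in one of at most $2^y$ sets $Y\subseteq X$ with $|Y|\le y4^\lambda$. Fix such a set $Y$. Restrict the balanced list for $G_2$ to $Y$, and cut each member $Q$ into $\lceil|Q|/4^\lambda\rceil$ pieces of size at most $4^\lambda$. This gives at most
\[
y^2+y|Y|/4^\lambda\le2y^2
\]
pieces, and each vertex of $Y$ lies in exactly $y$ of them. The pieces are cliques of $H_2$, so a clique of $H_1$ meets each piece in a clique of $R$. By Lemma~\ref{lem:fewcliques} and~\eqref{eq:shearer}, the graph $H_1[Y]$ has at most $2^{100\lambda y}$ cliques.

Thus $H_1[X]$ has at most $2^{101\lambda y}$ cliques. The same argument applies to $X'$ and to $H_2$. Consequently each $H_i$ has at most $2^a$ cliques, where $a:=202\lambda y$. If $c$ is small enough, then $20ay^2\le m^2/10$. Lemma~\ref{lem:count}, applied to $2m$ vertices with $r=20$, leaves at most $2^{m^2/5}$ possibilities for each $H_i$. So there are at most $2^{2m^2/5}$ possibilities for $G_0$.

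For some choice of $G_0$, the graph $G$ is therefore not $y^2$-representable. This remains true after adding $n-6m$ isolated vertices. By Lemma~\ref{lem:translate}, the resulting graph has double competition number greater than $y^2-n=\Omega(n^{4/3}\lambda^{-2/3})$.
\end{proof}

\section{Niche numbers and hypergraphs of large girth}\label{sec:niche}

\begin{lemma}\label{lem:nicheupper}
If $G$ has $n$ vertices and $\nn(G)$ is finite, then $\nn(G)\le n/2+1$.
\end{lemma}

\begin{proof}
Take an acyclic directed graph whose niche graph is $G$ with some added isolated vertices. If $z$ is an added vertex, then each in-neighbor of $z$ has $z$ as its only out-neighbor, and each out-neighbor of $z$ has $z$ as its only in-neighbor. If $z$ has just one incoming arc, we can delete that arc without changing the niche graph. The same holds for outgoing arcs. We can also split $z$ into a source and a sink, and discard added vertices without arcs. Thus we may assume that every added vertex is a source or a sink with at least two neighbors. These neighbors are not isolated in the niche graph, so they belong to $G$. Subject to this, let the number $j$ of added vertices be minimum.

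The neighborhoods of the added sinks are pairwise disjoint, and so are those of the added sources. Let $Z$ be the set of vertices that lie in a neighborhood of each kind. We claim that any two vertices $u,v\in Z$ have the same sink or the same source.

Suppose not. Let $X$ be the neighborhood of the sink of $u$, and let $Y$ be the neighborhood of the source of $v$. Then $v\notin X$ and $u\notin Y$. Delete these two added vertices, and add all arcs from $X$ to $v$ and from $u$ to $Y$. Now $N^-(v)=X$ and $N^+(u)=Y$, and all other changed neighborhoods are singletons. So the edges of the niche graph are unchanged. Every new arc starts at $u$ or ends at $v$. Neither vertex lies on a directed cycle, since the only in-neighbor of $u$ is a source and the only out-neighbor of $v$ is a sink. This contradicts the minimality of $j$ and proves the claim.

If two equivalence relations together relate all pairs, then one of them has a single class. Hence $Z$, if nonempty, lies in the neighborhood of one added vertex. Summing the degrees of the added vertices gives $2(j-1)+|Z|\le n+|Z|$.
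\end{proof}

For the lower bound we use a random hypergraph. A \emph{cycle} of length $j\ge2$ in a hypergraph is a cyclic sequence of $j$ distinct points and $j$ distinct members, alternating between the two, in which each member contains the two points next to it.

\begin{lemma}\label{lem:hypergraph}
Let $0<\varepsilon<1/20$, $t:=\lceil1000\varepsilon^{-4}\rceil$ and $d:=(t+1)^2$. For every sufficiently large multiple $m$ of $2d$, there is a hypergraph on $m$ points, whose members are $d$-sets called \emph{lines} and pairwise disjoint $2$-sets called \emph{couples}, with the following properties.
\begin{enumerate}
\item Every point lies on at most $t$ lines. There are at least $tm/d-\sqrt m$ lines and at least $m/2-\sqrt m$ couples.
\item There is no cycle of length at most $d^2$.
\item Between any two disjoint sets of at least $\varepsilon m$ points there are more than $8dm$ collinear pairs.
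\end{enumerate}
\end{lemma}

\begin{proof}
Choose independently $t$ uniformly random partitions of the points into lines and one into couples. There are $O(m^j)$ ways to prescribe the points and the partitions used by a cycle of length $j$, and each occurs with probability $O(m^{-j})$. So the expected number of cycles of length at most $d^2$ is bounded. Delete all members on such cycles. With high probability at most $\sqrt m$ members are deleted, which gives Properties~1 and~2.

Fix disjoint sets $A$ and $B$ of at least $\varepsilon m$ points. Before the deletion, let $S$ be the sum of $|A\cap\ell|\,|B\cap\ell|$ over all lines $\ell$ of the $t$ partitions. Then $\mathbb ES\ge\varepsilon^2t(d-1)m$. Generate the partitions from $t$ random permutations. A transposition changes $S$ by at most $2d$, so Azuma's inequality gives
\[
\mathbb P(S\le\mathbb ES/2)\le\exp(-\varepsilon^4tm/128)=o(4^{-m}).
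\]
With high probability, $S\ge9dm$ for all $A$ and $B$. The deletion reduces $S$ by at most $d^2\sqrt m$, and afterwards no pair is counted twice. This gives Property~3.
\end{proof}

Given such a hypergraph, we define a graph $G$ whose vertices are the points together with one \emph{hub} for each line. Two points are adjacent if they lie in a common member. Two hubs are adjacent if their lines meet. There are no other edges.

The niche number of $G$ is finite. Indeed, direct an arc from each hub to every point of its line, and give each couple a new sink as a common out-neighbor.

By Property~2, every clique of at least two points lies in a unique member. In the rest of this section, $D$ is any acyclic directed graph whose niche graph is $G$ with some added isolated vertices. Every in-neighborhood and every out-neighborhood of $D$ is a clique of that niche graph.

\begin{lemma}\label{lem:rigid}
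All but at most $8dm$ collinear pairs have a hub as a common in-neighbor or as a common out-neighbor in $D$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that at most $4dm$ collinear pairs $\{x,x'\}$ have a common out-neighbor $w$ that is not a hub.

A point with only one out-neighbor belongs to at most $d$ such pairs. This accounts for at most $dm$ pairs. In all other pairs, $w$ is not isolated, so $w$ is a point and both $N^+(x)$ and $N^+(x')$ consist of points.

Whenever the out-neighborhood of a point $x$ consists of at least two points, let $L(x)$ be the member that contains it. Call the set of all $x$ with a given value of $L(x)$ a \emph{cluster}. A cluster has at most $d^2$ points, since each point of the corresponding member has at most $d$ in-neighbors that are points.

For a point $x$ on a line $\ell$, call $(x,\ell)$ \emph{crowded} if $x$ belongs to a cluster that has another point on $\ell$. By Property~2, the incidence graph between a cluster $Q$ and the lines is a forest. Summing over the lines that meet $Q$ at least twice, we obtain
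\[
\sum_\ell|\ell\cap Q|\le2\sum_\ell(|\ell\cap Q|-1)\le2|Q|.
\]
So there are at most $2m$ crowded incidences. Hence there are at most $2dm$ pairs $\{x,x'\}\subseteq\ell$ for which $(x,\ell)$ or $(x',\ell)$ is crowded.

To count the remaining pairs, fix $w$. The line $\ell$ is then determined by $N^-(w)\subseteq\ell$. Consider the points $x\in N^-(w)$ for which $L(x)$ is defined and $(x,\ell)$ is not crowded. Their members $L(x)$ are distinct and all contain $w$, so there are at most $t+1$ of them. This leaves at most $(t+1)^2m=dm$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:niche}]
The upper bound is Lemma~\ref{lem:nicheupper}. For the lower bound we continue with $G$ and $D$. Let $I$ be the set of points that have a hub as an in-neighbor, and let $O$ be the set of points that have a hub as an out-neighbor. Hubs are adjacent only to hubs. Therefore all in-neighbors of a point in $I$ are hubs, and so are all out-neighbors of a point in $O$. By Lemma~\ref{lem:rigid}, all but $8dm$ collinear pairs lie inside $I$ or inside $O$.

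A hub is a common in-neighbor of at most one couple and a common out-neighbor of at most one couple. Discard these at most $2tm/d\le\varepsilon m$ couples. The other couples contain at least $(1-3\varepsilon)m$ points. Split them into two families, with unions $A$ and $B$, such that each couple in $A$ has a common out-neighbor and each couple in $B$ has a common in-neighbor. These common neighbors are not hubs, so $A\cap O=B\cap I=\emptyset$.

A pair with one point in $A$ and one in $B$ lies neither inside $I$ nor inside $O$. By Property~3, one of $A$ and $B$ has fewer than $\varepsilon m$ points. Reversing all arcs if necessary, we may assume that $|A|\ge(1-4\varepsilon)m$.

The points of $A\setminus I$ belong to neither $I$ nor $O$. There are fewer than $\varepsilon m$ of them, since otherwise $\lceil\varepsilon m\rceil$ of them and the set of all other points would contradict Property~3. Thus at most $5\varepsilon m$ points lie outside $I$.

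Choose a common out-neighbor for each couple in $A$. Couples are maximal cliques, so the in-neighborhood of the chosen vertex is exactly that couple. The chosen vertices are therefore distinct, and none of them is a hub or lies in $I$. At most $5\varepsilon m$ of them belong to $G$, which proves that
\[
\nn(G)\ge|A|/2-5\varepsilon m\ge(1/2-7\varepsilon)m.
\]

Finally, given a large $n$, let $m$ be the largest multiple of $2d$ with $(1+t/d)m\le n$. Then $m\ge(1-\varepsilon)n$, and adding $o(n)$ isolated vertices to $G$ gives exactly $n$ vertices. The niche number stays finite and decreases by at most $o(n)$. Since $\varepsilon$ can be chosen arbitrarily small, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJLS}
C.~Cable, K.~F. Jones, J.~R. Lundgren, and S.~Seager.
Niche graphs.
\emph{Discrete Appl. Math.}, 23:231--241, 1989.

\bibitem{CCK}
M.~Choi, H.~Chu, and S.-R. Kim.
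Competition-common enemy graphs of degree-bounded digraphs.
arXiv:2405.13363, 2024.

\bibitem{CGFS}
F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer.
Some intersection theorems for ordered sets and graphs.
\emph{J. Combin. Theory Ser. A}, 43:23--37, 1986.

\bibitem{Cohen}
J.~E. Cohen.
Interval graphs and food webs: a finding and a problem.
Document 17696-PR, RAND Corporation, 1968.

\bibitem{ES}
P.~Erd\H{o}s and E.~Szemer\'edi.
On a Ramsey type theorem.
\emph{Period. Math. Hungar.}, 2:295--299, 1972.

\bibitem{FG}
P.~C. Fishburn and W.~V. Gehrlein.
Niche numbers.
\emph{J. Graph Theory}, 16:131--139, 1992.

\bibitem{FS}
J.~Fox and B.~Sudakov.
Dependent random choice.
\emph{Random Structures Algorithms}, 38:68--99, 2011.

\bibitem{FR}
A.~Frieze and B.~Reed.
Covering the edges of a random graph by cliques.
\emph{Combinatorica}, 15:489--497, 1995.

\bibitem{Furedi}
Z.~F\"uredi.
On the double competition number.
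\emph{Discrete Appl. Math.}, 82:251--255, 1998.

\bibitem{GF}
W.~V. Gehrlein and P.~C. Fishburn.
Niche number four.
\emph{Comput. Math. Appl.}, 32:51--54, 1996.

\bibitem{GM}
G.~R. Grimmett and C.~J.~H. McDiarmid.
On colouring random graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 77:313--324, 1975.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{Lupanov}
O.~B. Lupanov.
On rectifier and switching-and-rectifier schemes.
\emph{Dokl. Akad. Nauk SSSR}, 111:1171--1174, 1956.

\bibitem{Scott}
D.~D. Scott.
The competition-common enemy graph of a digraph.
\emph{Discrete Appl. Math.}, 17:269--280, 1987.

\bibitem{WuLu}
Y.~Wu and J.~Lu.
Dimension-2 poset competition numbers and dimension-2 poset double competition numbers.
\emph{Discrete Appl. Math.}, 158:706--717, 2010.

\end{thebibliography}

\end{document}
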